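\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{xample}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lp}{\mathrel{<^{+}}}
\newcommand{\lm}{\mathrel{<^{-}}}

\title{Straightening row-convex tableaux by division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Taylor's theorem that the straight tableaux of a
row-convex shape index an integral basis of the associated super-Schur module,
and that any tableau can be expanded in this basis by changing two rows at a
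time. The generating function for tableaux on two rows with $r$ common columns
vanishes to order $r$ along a diagonal. Dividing it by one variable per cell
turns any violation of straightness into a relation with leading coefficient
$\pm1$. The argument is the same for Schur modules, Weyl modules and mixed
alphabets.
\end{abstract}

\section{Introduction}

The Schur and Weyl modules of Akin, Buchsbaum and Weyman~\cite{ABW} are defined
for any finite set of cells. Bases for various families beyond the skew shapes
were found by Woodcock~\cite{W}, Reiner and Shimozono~\cite{RS}, and Lakshmibai
and Magyar~\cite{LM}. For shapes whose rows are intervals, Taylor~\cite{T}
introduced the \emph{straight} tableaux. He proved that they give a basis over
$\Z$ for every signed alphabet, and that a two-rowed straightening algorithm
computes expansions in this basis. Foth and Kim~\cite{FK} applied his theorem
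to Bott--Samelson varieties. Other approaches to straightening are due to
Swan~\cite{Sw}, for the classical law for minors, and to Hodges and
Yin~\cite{HY}, for skew Schur modules. For the row-convex theorem we know of no
proof besides Taylor's.

The hard part of that proof is to rewrite a non-straight pair of rows in terms
of pairs with larger column word. Taylor applies a syzygy of Grosshans, Rota and
Stein~\cite{GRS} at a carefully chosen place. He follows two families of terms
through two configurations, iterates to deal with repeated positive letters,
and adds fake letters to cover skew pairs.

The present paper replaces all of this by one count. If two rows share $r$
columns, their generating function lies in the $r$th power of an ideal
$\Delta$. We read a tableau cell by cell, dividing by one variable each time.
Each shared column lowers the power of $\Delta$ by at most one, and a column in
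which straightness fails does not lower it. One power of $\Delta$ is therefore
left over, and it yields the required relation. Any failure of straightness can
be used, and one relation suffices.

Sections~\ref{sec:super} and~\ref{sec:modules} define the modules and the
generating function. Section~\ref{sec:straight} proves independence, and
Section~\ref{sec:alg} proves the straightening law and the main theorem,
Theorem~\ref{thm:main}. No outside result is used. Section~\ref{sec:orig} is a
supplement, showing that the algorithm may also be run with Taylor's original
syzygies. Numbered references to~\cite{T} are to the arXiv version.

\section{Signed alphabets and superalgebras}\label{sec:super}

An \emph{alphabet} $\cL$ is a totally ordered set whose letters are either
\emph{positive} ($|a|=0$) or \emph{negative} ($|a|=1$). Each of our assertions
concerns finitely many letters at a time, so we take $\cL$ finite. Write
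$a\lp b$ if $a<b$ or if $a=b$ is positive, and $a\lm b$ if $a<b$ or if $a=b$ is
negative. Both relations are transitive, and exactly one of $a\lp b$ and
$b\lm a$ holds.

The \emph{free superalgebra} on a set of even and odd generators is the
polynomial ring over $\Z$ on the even generators, tensored with the exterior
algebra on the odd ones. Its nonzero monomials, taken up to sign, form a
$\Z$-basis. Odd elements anticommute and have square zero. Tensor products of
superalgebras carry the usual sign rule.

We use two such algebras. The \emph{letterplace algebra} $A$ has generators
$(a|k)$, for $a\in\cL$ and $k=1,2,\dots$, which are even when $a$ is negative
and odd when $a$ is positive. The auxiliary algebra $R$ has generators $\xi_a$
and $\eta_a$ of parity $|a|$. For a word $v=v_1\cdots v_n$ put
$\xi^v=\xi_{v_n}\cdots\xi_{v_1}$, and similarly for other families of
variables. The \emph{diagonal ideal} $\Delta\subseteq R$ is generated by the
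elements
\[ \delta_a=\eta_a-\xi_a \qquad (a\in\cL). \]

\section{Super-Schur modules and a generating function}\label{sec:modules}

Let $I=\{k_1<\dots<k_n\}$ be a set of columns and $v$ a word of length $n$. If
$v$ repeats a negative letter, put $[v|I]=0$. Otherwise put
\[ [v|I]=\sum_u(-1)^{\epsilon(u)}(u_1|k_1)\cdots(u_n|k_n), \]
summed over the distinct rearrangements $u$ of $v$. Here $\epsilon(u)$ is
$\sum_s(s-1)|u_s|$ plus the number of pairs of negative letters that occur in
opposite orders in $u$ and $v$. This is the normalized biproduct
$\mathrm{Tab}$ of~\cite{T}. For negative letters it is a minor, up to sign.

\begin{definition}
A \emph{shape} $D$ is a finite set of cells $(i,k)$ in matrix coordinates, and
a \emph{tableau} is a filling of $D$ by letters. Let $[T]\in A$ be the product,
over the rows of $T$ from the top down, of the elements $[v|I]$, where $v$ is
the word in the row and $I$ is its set of columns. The \emph{super-Schur
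module} $\cS^D$ is the $\Z$-span of the $[T]$ with $T$ of shape $D$.
\end{definition}

Negative alphabets give Schur modules and positive alphabets give Weyl modules.
A tableau is \emph{row-standard} if its rows are $\lp$-increasing. Permuting a
row affects only the sign of $[T]$, so sorting shows that every $[T]$ is zero
or is $\pm[T']$ with $T'$ row-standard.

Now take a shape with two rows, the top one on the columns $I$ and the bottom
one on the columns $J$. In $R\otimes A$ define
\[ \ell_k(\xi)=\sum_a\xi_a\,(a|k),\qquad
   \Omega(\xi,\eta)=\prod_{k\in I}\ell_k(\xi)\prod_{k\in J}\ell_k(\eta), \]
with each product taken in increasing order of $k$.

\begin{lemma}\label{lem:omega}
We have $\Omega=\sum_U m_U\,[U]$, where $U$ runs over the row-standard tableaux
of this shape and $m_U=\pm\xi^t\eta^b$ if $U$ has top row $t$ and bottom row
$b$. Moreover $\Omega\in\Delta^r\otimes A$, where $r=|I\cap J|$.
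\end{lemma}

\begin{proof}
Each product $\xi_a(a|k)$ is odd. Expand $\prod_{k\in I}\ell_k(\xi)$, and in
the term indexed by a word $u$ move $\xi_{u_1},\xi_{u_2},\dots$ in turn to the
far left. This produces $\xi^u$ and the signs $(-1)^{(s-1)|u_s|}$. Sorting
$\xi^u$ gives $\prod_{k\in I}\ell_k(\xi)=\sum_t\xi^t[t|I]$, summed over
$\lp$-increasing words $t$. Multiplying by the same formula for $J$ proves the
first assertion.

For $k\in I\cap J$, the product $\Omega$ has the factor $\ell_k(\xi)$, whose
square is zero. So its factor $\ell_k(\eta)$ may be replaced by
$\ell_k(\eta)-\ell_k(\xi)=\ell_k(\delta)\in\Delta\otimes A$.
\end{proof}

\section{Straight tableaux and their independence}\label{sec:straight}

From now on $D$ is \emph{row-convex}: each row is an interval of columns. As
in~\cite{T}, we order the rows so that their right ends move weakly left as we
go down. Positions to the left of a row are regarded as holding a symbol
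$-\infty$ smaller than every letter.

\begin{definition}[Taylor]
Cells $(i,k)$ and $(j,k)$ of $T$, with $i<j$, form a \emph{flippable
inversion} if
\[ T_{i,k-1}\lp T_{j,k}\lp T_{i,k}. \]
A tableau is \emph{straight} if it is row-standard and has no flippable
inversion.

The \emph{column word} $c_T$ lists the entries of $T$ column by column from
left to right, each column being read upwards. The \emph{modified column word}
$w_T$ is obtained by sorting each column of $c_T$ into weakly decreasing order.
Words are compared lexicographically.
\end{definition}

\begin{lemma}\label{lem:distinct}
Distinct straight tableaux of shape $D$ have distinct modified column words.
\end{lemma}

\begin{proof}
Suppose $S\ne T$ are straight and $w_S=w_T$. Let $k$ be the first column in
which they differ. Among the cells of this column where they differ, let $q$ be
the least letter occurring in either tableau, and let $(i,k)$ be the highest of
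these cells in which it occurs. Say $S_{i,k}=q<T_{i,k}$. The two columns have
the same content, so $T_{j,k}=q\ne S_{j,k}$ for some $j$, and $j>i$ by the
choice of $i$. Then $T_{i,k-1}=S_{i,k-1}\lp T_{j,k}<T_{i,k}$, a flippable
inversion of $T$.
\end{proof}

\begin{corollary}\label{cor:indep}
The elements $[S]$, for $S$ straight of shape $D$, are linearly independent. If
$T$ is row-standard and $[T]=\sum_S\beta_S[S]$ with each $S$ straight, then
$w_S\ge w_T$ whenever $\beta_S\ne0$.
\end{corollary}

\begin{proof}
For a tableau $U$ let $x_U=\prod_{(i,k)\in D}(U_{i,k}|k)$. If $x_U\neq0$, then
this monomial and the word $w_U$ determine each other, and we order such
monomials by their words.

For $T$ row-standard, $[T]=\sum_U\pm x_U$, where $U$ runs over the distinct
tableaux obtained by permuting entries within the rows of $T$. Let $U\ne T$. In
the first column where they differ, every entry of $U$ is at least the
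corresponding entry of $T$, because the rows of $T$ are sorted. Hence
$w_U>w_T$.

A straight tableau $S$ repeats no positive letter in a column, since the two
copies would form a flippable inversion. So $x_S\ne0$, and $x_S$ is the least
monomial of $[S]$, with coefficient $\pm1$. Given a nontrivial combination
$\sum\beta_S[S]$, choose $S$ with $\beta_S\ne0$ and $w_S$ least. By
Lemma~\ref{lem:distinct}, $x_S$ has coefficient $\pm\beta_S$ in the
combination. The combination is therefore nonzero, and if it equals $[T]$ then
$w_S\ge w_T$.
\end{proof}

\section{Straightening by division}\label{sec:alg}

Taylor's algorithm reduces straightening to a subroutine on two rows, which we
name as he does.

\medskip\noindent
\fbox{\parbox{0.96\textwidth}{
\textbf{Specification of} \texttt{row-straighten}.\\
\textbf{Input}: A row-standard, non-straight tableau $T$ with two rows.\\
\textbf{Output}: An integer combination $\sum\alpha_UU$ of row-standard
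tableaux of the same shape, such that $[T]=\sum\alpha_U[U]$ and $c_U>c_T$ for
each $U$.

\medskip
\textbf{Algorithm} \texttt{straighten-tableau}.\\
\textbf{Input}: A row-standard tableau $T$ of shape $D$.\\
If $T$ is straight, return $T$. Otherwise choose two rows containing a
flippable inversion, and let $\sum\alpha_UU$ be the output of
\texttt{row-straighten} on them. Let $T^U$ be $T$ with these rows replaced by
$U$. Return
\[ \sum\pm\,\alpha_U\;\texttt{straighten-tableau}(T^U). \]
The signs come from bringing the two row factors of $[T]$ together and then
separating those of $[U]$.
}}
\medskip

We construct the subroutine from a division operator. For $X,Y\subseteq\cL$,
let $R_{X,Y}$ be the quotient of $R$ in which $\xi_a=0$ for $a\notin X$ and
$\eta_a=0$ for $a\notin Y$. We keep the names $\delta_a$ and $\Delta$ for their
images. The algebra $R_{X,Y}$ is free on the generators
\begin{equation}\label{eq:gens}
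 \xi_a\quad(a\in X),\qquad \delta_a\quad(a\in Y).
\end{equation}
The ideal $\Delta$ is generated by some of these, namely the $\delta_a$ with
$a\in Y$ and the $\xi_a$ with $a\in X\setminus Y$. So $\Delta^n$ is spanned by
the monomials in~\eqref{eq:gens} having at least $n$ factors of those two
kinds.

\begin{lemma}\label{lem:div}
Let $q\in X$ and $X'=\{a\in X:q\lp a\}$. Write $f\mapsto\bar f$ for the
quotient map $R_{X,Y}\to R_{X',Y}$. There is an additive map
$\partial\colon R_{X,Y}\to R_{X',Y}$ such that
\begin{enumerate}
\item[(a)] $\partial(\xi_qf)=\bar f$, and $\partial(\xi_af)=0$ for $a<q$;
\item[(b)] for $n\geq1$ we have $\partial(\Delta^n)\subseteq\Delta^{n-1}$, and
$\partial(\Delta^n)\subseteq\Delta^n$ if $q\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\partial$ on monomials in~\eqref{eq:gens}. Send a nonzero monomial
$\xi_qm$ to $\bar m$, and send monomials not containing $\xi_q$ to zero. If
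$\xi_qm=0$, then $q$ is negative and $m$ contains $\xi_q$, so $\bar m=0$ as
well. If $a<q$, a factor $\xi_a$ survives the division and $\bar\xi_a=0$. This
proves~(a).

Division removes a single factor $\xi_q$, which is one of the listed generators
of $\Delta$ only when $q\notin Y$. The quotient map preserves the powers of
$\Delta$. This proves~(b).
\end{proof}

We call $\partial$ \emph{division by $\xi_q$}. Interchanging $\xi$ with $\eta$
and $X$ with $Y$ preserves $\Delta$, and defines \emph{division by $\eta_q$}
with the corresponding properties.

Now let $T$ be row-standard, with top row $(t_j)_{j\in I}$ and bottom row
$(b_j)_{j\in J}$. Here $I$ and $J$ are intervals with $\max J\le\max I$.
Suppose that $T$ has a flippable inversion in column $k$:
\begin{equation}\label{eq:flip}
 t_{k-1}\lp b_k\lp t_k .
\end{equation}

\begin{definition}
Start with $X=Y=\cL$ and visit the cells of columns $j\le k$ in the order of
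the column word. At a bottom cell divide by $\eta_{b_j}$, and at a top cell
divide by $\xi_{t_j}$. Let $\theta$ be the composite of these divisions. Let
$t^*$ and $b^*$ be the parts of the two rows strictly to the right of column
$k$. For $f\in R$, define $\phi(f)\in\Z$ to be the coefficient of
$\xi^{t^*}\delta^{b^*}$ in $\theta(f)$, written in the
generators~\eqref{eq:gens}.
\end{definition}

At every stage $X$ consists of the letters $a$ with $q\lp a$, where $q$ is the
last top entry visited, or $-\infty$ if there is none. The same holds for $Y$
and the bottom row. As $T$ is row-standard, each division is therefore defined,
and $\xi^{t^*}\delta^{b^*}$ is a nonzero monomial of the last algebra.

Our \texttt{row-straighten} returns the right side of the identity
\begin{equation}\label{eq:rel}
 [T]=-\phi(m_T)\sum_{c_U>c_T}\phi(m_U)\,[U],
\end{equation}
where $U$ is row-standard. We give an example before proving it.

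\begin{xample}\label{ex}
Let $1<2<3$ be positive letters, and let $T$ have top row $113$ in columns
$1,2,3$ and bottom row $22$ in columns $2,3$. Then $k=3$, and we divide in turn
by $\xi_1,\eta_2,\xi_1,\eta_2,\xi_3$. The first division sends $\xi_1^2$,
$\xi_1\eta_1$ and $\eta_1^2=(\xi_1+\delta_1)^2$ to $\xi_1$, $\eta_1$ and
$2\eta_1-\xi_1$. The second sets $\eta_1=0$, so the third turns these into $1$,
$0$ and $-1$. The factors involving the letters $2$ and $3$ all go to $1$.
Hence~\eqref{eq:rel} reads
\[
\begin{bmatrix}1&1&3\\&2&2\end{bmatrix}
=-\begin{bmatrix}1&1&2\\&2&3\end{bmatrix}
+\begin{bmatrix}2&2&3\\&1&1\end{bmatrix},
\]
and both tableaux on the right are straight.
\end{xample}

\begin{proposition}\label{prop:key}
Let $r=|I\cap J|$. Then
\begin{enumerate}
\item[(i)] $\phi(m_T)=\pm1$, and $\phi(m_U)=0$ whenever $c_U<c_T$;
\item[(ii)] $\phi(\Delta^r)=0$.
\end{enumerate}
Consequently~\eqref{eq:rel} holds.
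\end{proposition}

\begin{proof}
Let $s$ be the length of $b^*$.

(i) Apply Lemma~\ref{lem:div}(a). As long as $U$ agrees with $T$, each division
cancels from $m_U$ the variable of the visited cell. It sets none of the
remaining variables to zero, since $U$ is row-standard. If the first
disagreement is at a visited cell and $U$ has the smaller letter there, that
division gives zero.

If $U$ agrees with $T$ at every visited cell, then
$\theta(m_U)=\pm\xi^{t'}\eta^{b'}$, where $t'$ and $b'$ are the unvisited parts
of its rows. On substituting $\eta_a=\xi_a+\delta_a$, the only term of degree
$s$ in the $\delta_a$ is $\pm\xi^{t'}\delta^{b'}$. So $\phi(m_U)$ is $\pm1$ if
$U=T$ and is $0$ otherwise.

(ii) Call a visited cell \emph{costly} if, at the moment of the visit, its
letter lies outside the set belonging to the other row. By
Lemma~\ref{lem:div}(b), a costly cell lowers the power of $\Delta$ by at most
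one, and no other cell lowers it. For $j\le k$,
\begin{itemize}
\item a bottom cell in column $j$ is costly exactly when $j-1\in I$ and
$b_j\lm t_{j-1}$;
\item a top cell in column $j$ is costly exactly when $j\in J$ and
$t_j\lm b_j$.
\end{itemize}
In either case $j\in I\cap J$. The two cannot occur together, for then
$t_j\lm t_{j-1}$. So each of the $r$ shared columns has at most one costly
cell. Column $k$ has none, by~\eqref{eq:flip}. The $s$ columns of $b^*$ have
none, being unvisited, and they are shared because $\max J\le\max I$. There are
thus at most $r-s-1$ costly cells, and
\[ \theta(\Delta^r)\subseteq\Delta^{s+1}. \]
In the last algebra $X\subseteq Y$, because $b_k\lp t_k$. There $\Delta$ is
generated by the $\delta_a$ alone, so $\xi^{t^*}\delta^{b^*}$, which has only
$s$ such factors, occurs in no element of $\Delta^{s+1}$. This proves~(ii).

Finally, Lemma~\ref{lem:omega} and~(ii) give
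$0=(\phi\otimes1)\Omega=\sum_U\phi(m_U)[U]$. By~(i) this is~\eqref{eq:rel}.
\end{proof}

We can now prove Taylor's theorem \cite[Theorem~5.6 and Corollary~5.7]{T}.

\begin{theorem}\label{thm:main}
Let $D$ be a row-convex shape and $\cL$ a signed alphabet. The elements $[S]$,
for $S$ straight of shape $D$, form a $\Z$-basis of $\cS^D$. For every
row-standard $T$, Algorithm \texttt{straighten-tableau} terminates and returns
the expansion of $[T]$ in this basis. Every $S$ in the expansion satisfies
$c_S\ge c_T$ and $w_S\ge w_T$, and $c_S>c_T$ if $T$ is not straight.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:key}, formula~\eqref{eq:rel} meets the specification
of \texttt{row-straighten}. Multiplying it by the remaining rows gives
$[T]=\sum\pm\alpha_U[T^U]$. The first cell at which $T^U$ differs from $T$ is
the first at which $U$ differs from the two chosen rows, so $c_{T^U}>c_T$.
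There are finitely many tableaux, so the algorithm terminates. Its output is an
integer combination of straight tableaux that represents $[T]$ and satisfies
the inequalities for column words. Hence the straight tableaux span $\cS^D$.
Independence and the inequality $w_S\ge w_T$ are Corollary~\ref{cor:indep}.
\end{proof}

The last clause of \cite[Theorem~5.6]{T}, as printed, compares column words
with $w_T$. The two inequalities above are what is proved there. The mixed
inequality $c_S\ge w_T$ fails when $S=T$ is the last tableau of
Example~\ref{ex}.

\section{Supplement: the original syzygies}\label{sec:orig}

The proof of Theorem~\ref{thm:main} applies to any subroutine that meets the
specification, and by independence the final output is the same for all of
them. For completeness we check the specification for the syzygies chosen
in~\cite{T}. This section follows Taylor's argument, shortened by the use of
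$\Omega$, and nothing above depends on it.

Keep the notation $t_j,b_j$. Let $k$ be the column of the \emph{leftmost}
flippable inversion, and put $p=b_k$. Let $h\le k$ be the least column of $J$
with $t_{h-1}\lp b_h$. Then
\begin{equation}\label{eq:hk}
 b_j\lm t_{j-1}\quad(j\in J,\ j<h),\qquad t_j\lm b_j\quad(h\le j<k).
\end{equation}
The second relation follows by induction on $j$: if $t_{j-1}\lp b_j$ and column
$j$ has no flippable inversion, then $t_j\lm b_j$, and so $t_j<b_{j+1}$.

Mark the bottom entries $\le p$ in columns $\ge h$, and the top entries $q$
with $p\lp q$. Call these multisets $B$ and $C$, and let $x$ and $z$ be the
unmarked parts of the top and bottom rows. The letters of $x$ lie left of
column $k$ and are smaller than $p$. No letter is both marked and unmarked in
the same row. In the bottom row this is because
$b_{h-1}\lm t_{h-2}\lp b_h$ whenever $h-1\in J$.

Take three families of variables $\alpha,\beta,\gamma$ with the parities of
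$\xi$. Taylor's syzygy, in the polarized form in which he derives it, says that
$\alpha^x\beta^z\gamma^B\gamma^C$ has the same coefficient in
\[ \Omega(\alpha+\gamma,\beta+\gamma)\qquad\text{and}\qquad
   \Omega(\alpha+\gamma,\beta-\alpha). \]
Indeed, if $J\subseteq I$ the two products are equal, as
$\ell_j(\alpha+\gamma)^2=0$. Otherwise $h=\min J$ and $|B|+|C|>|I\cup J|$, and
both coefficients vanish, as $\ell_j(\gamma)^2=0$.

The first coefficient involves the tableaux obtained by \emph{redistributing}
the marked letters, and $[T]$ occurs in it with coefficient $\pm1$. The second
involves those obtained by \emph{exchanging} $B$ with a part of $x$. Rows are
sorted in both cases.

\begin{proposition}
Rewrite $T$ by this syzygy, and keep rewriting every term whose column word
does not exceed that of the original $T$. The process stops, and its output
meets the specification of \texttt{row-straighten}.
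\end{proposition}

\begin{proof}
Let $U\ne T$ be a term of the syzygy, and let $y$ be the least letter
distributed differently between the rows in $U$ and in $T$. The row that loses
copies of $y$ first changes at a cell holding $y$, where the entry increases.
The other row is unchanged at all cells holding letters $\le y$.

Suppose $U$ comes from an exchange. Remove the rightmost copies of each
exchanged top letter, and let $j$ be the leftmost column vacated. Since
$|B|\ge k-h+1$, we have $j<h$. Also $t_j<b_h$: for $h=k$ this holds because
$t_j<p$, and otherwise because $t_j\lp t_h\lm b_h$. So $y=t_j$, and the top row
first changes in column $j$. By~\eqref{eq:hk}, the bottom entries in columns
$\le j$ are at most $y$, and so are unchanged. Thus $c_U>c_T$.

Suppose $U$ comes from a redistribution. No letter of $B$ exceeds a letter of
$C$, so it is the bottom row that loses $y$. It first changes in a column
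$j\ge h$. If $j\le k$, then $t_{j-1}\le b_j=y$, so the top row is unchanged
left of column $j$, and $c_U>c_T$. If $j>k$, then $y=p$ is positive. In that
case $U$ agrees with $T$ up to and including the bottom cell of column $k$, and
has $p$ in the top cell. So its leftmost flippable inversion is still in column
$k$, and its bottom row has fewer copies of $p$.

The last case can recur only finitely often. In every other case the increase
occurs no later than the bottom cell of column $k$, so it is also an increase
over the original $T$.
\end{proof}

\section{Acknowledgments}

The theorem, the reduction to two rows and the independence argument by initial
monomials are Taylor's~\cite{T}; Lemma~\ref{lem:distinct} is the uniqueness
part of his filling algorithm. The auxiliary variables are a
generating-function form of the polarization method of \cite{GRS} and~\cite{T}.
Orders of vanishing of products of minors were studied by De Concini, Eisenbud
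and Procesi~\cite{DEP}. Alternately dividing and restricting is the standard
way to compute a flag valuation; see~\cite{LaM}.

When the entries of $T$ are distinct, \eqref{eq:rel} is a relation of Garnir
type. Taylor reports in \cite[Section~7]{T} that his thesis~\cite{Th} has a
straightening law of that type for negative alphabets, and that it fails in
general with positive letters. We know that law only through his description.
The division construction and the count in Proposition~\ref{prop:key} are, to
our knowledge, new.

\end{document}
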